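\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\ot{\omega^\theta}
\def\ut{u^\theta}
\let\ve=\varepsilon
\let\pa=\partial
\let\wt=\widetilde
\let\f=\frac
\let\D=\Delta
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\oo}{\mathfrak o}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Decay of axisymmetric Navier-Stokes flows]
{A short proof of the decay of global axisymmetric
Navier-Stokes flows in critical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.~Liu proved that $\|\omega^\theta(t)/r\|_{L^1}$,
$\|\omega^\theta(t)\|_{L^{3/2}}$ and $\|u^\theta(t)/\sqrt r\|_{L^2}$ tend to
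zero along every global strong axisymmetric solution of the Navier-Stokes
equations. We give a short proof of this theorem. Once the unweighted norms of
Kato's $L^3$ theory are known to decay, the weighted norms can be read off from
Duhamel's formula, first for the velocity and then for the vorticity. No
fixed-point argument or energy estimate in a weighted space is needed, and the
symmetry is used only for the initial data and their heat flow.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the behavior, as $t\to\infty$, of global solutions to the
incompressible Navier-Stokes equations
\begin{equation}\label{NS}
\left\{
\begin{array}{l}
\pa_t u+u\cdot\nabla u-\D u+\nabla P=0,\qquad (t,x)\in\R^+\times\R^3,\\
\dive u=0,\qquad u|_{t=0}=u_0.
\end{array}
\right.
\end{equation}
Write $x=(r\cos\theta,r\sin\theta,z)$, and let $(e_r,e_\theta,e_z)$ be the
corresponding orthonormal frame. A field $u=u^re_r+\ut e_\theta+u^ze_z$ is
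axisymmetric if its three components do not depend on $\theta$. Its meridional
part $\wt u=u^re_r+u^ze_z$ is then recovered from
$\ot=e_\theta\cdot\curl u$ by the Biot-Savart law, since $\dive\wt u=0$ and
$\curl\wt u=\ot e_\theta$. For such fields \eqref{NS} becomes
\begin{equation}\label{otut}
\left\{\begin{aligned}
&\pa_t\ot+\wt u\cdot\nabla\ot-\Bigl(\D-\f1{r^2}\Bigr)\ot
=\f{u^r\ot}r+\f{\pa_z(\ut)^2}r,\\
&\pa_t\ut+\wt u\cdot\nabla\ut-\Bigl(\D-\f1{r^2}\Bigr)\ut=-\f{u^r\ut}r.
\end{aligned}\right.
\end{equation}
Below, $L^p$ means $L^p(\R^3)$, while $L^p(\Omega)$ refers to the measure
$drdz$ on $\Omega=\{r>0,\ z\in\R\}$.

When $\ut=0$, global regularity goes back to Ladyzhenskaya \cite{La} and to
Ukhovskii and Yudovich \cite{UY}. In the same case, Gallay and \v{S}ver\'ak
\cite{GS} solved \eqref{otut} for all $\ot_0\in L^1(\Omega)$ and showed that
$\|\ot(t)\|_{L^1(\Omega)}\to0$. Their argument starts from the monotonicity of
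this norm, which is not available when there is swirl. For small data with
swirl, Liu and Zhang \cite{LZ} obtained scale-invariant bounds that are uniform
in time. Liu \cite{Liu} then proved decay for all global solutions, with no
restriction on their size. This is the result that we prove again.

\begin{thm}[Theorem 1.1 in \cite{Liu}]\label{thm}
Let $\ot_0\in L^1(\Omega)\cap L^{\f32}$, $\ut_0\in L^2(\Omega)$ and
$r\ut_0\in L^\infty$. Assume that the strong solution of \eqref{otut} with these
data is global, in the sense that it has no singular point at any finite time.
Then
\begin{equation}\label{decay}
\lim_{t\to\infty}\|\ot(t)\|_{L^1(\Omega)\cap L^{\f32}}=0
\quad\text{and}\quad
\lim_{t\to\infty}\|\ut(t)\|_{L^2(\Omega)}=0.
\end{equation}
\end{thm}

Here a point is singular if $u$ is H\"older continuous in no neighborhood of it.
Strong solutions are recalled in Subsection \ref{subfacts}.

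\begin{rmk}
The only earlier proof of Theorem \ref{thm} known to us is the one in
\cite{Liu}. It uses weighted bounds for the axisymmetric heat kernel, a
fixed-point argument in a space defined by seventeen norms, and two systems of
coupled energy estimates. We replace these by the following observation.
Kato's unweighted norms control $u\cdot\nabla u$ in $L^2\cap L^{\f32}$. The heat
flow maps $L^2$ into $L^2(dx/r)$, so Duhamel's formula controls $u$ and
$\nabla u$ in $L^2(dx/r)$. Their product $u\cdot\nabla u$ is then controlled in
$L^1(dx/r)$, and a second use of Duhamel's formula gives the vorticity. At each
stage the right-hand side is already known, so there is no inequality to close.

We quote two classical facts about \eqref{NS}: the $L^3$ well-posedness theory
and the $\ve$-regularity criterion. The second serves only to pass from the
absence of singular points to an infinite lifespan.
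\end{rmk}

\begin{rmk}
The unweighted part of the proof, Section \ref{secunw}, is not new, but we give
it in full. The splitting used there is due to Calder\'on \cite{Ca}. Its
application to the decay of global solutions is due to Gallagher, Iftimie and
Planchon \cite{GIP}, and the continuation argument follows Jia and
\v{S}ver\'ak \cite[Section 3]{JS}. A splitting and $\ve$-regularity are also used
in \cite{Liu}. That the Duhamel term lies in better spaces than the free
evolution is a familiar principle, see for instance \cite{CP}. Our contribution
is the passage from unweighted to weighted decay in Section \ref{secw}.
\end{rmk}

\begin{rmk}
The proof gives a little more than Theorem \ref{thm}. The assumption
$r\ut_0\in L^\infty$ can be weakened to $\ut_0\in L^3$. The whole velocity, and
not only $\ut$, tends to zero in $L^2(\Omega)$. Finally, the nonlinear estimates
hold without symmetry, see Proposition \ref{propw}.
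\end{rmk}

The decay rates stated in \cite[Corollary 1.1]{Liu} follow in a few more lines.

\begin{cor}\label{cor}
Under the assumptions of Theorem \ref{thm}, if $1\leq p\leq\infty$,
$\f32\leq\ell\leq\infty$ and $2\leq q\leq\infty$, then
$$\lim_{t\to\infty}\Bigl(t^{1-\f1p}\|\ot(t)\|_{L^p(\Omega)}
+t^{1-\f3{2\ell}}\|\ot(t)\|_{L^\ell}
+t^{\f12-\f1q}\|\ut(t)\|_{L^q(\Omega)}\Bigr)=0.$$
\end{cor}

\noindent{\bf Notations:}
The letter $C$ and the symbol $\lesssim$ refer to absolute constants, and $\PP$
is the Leray projector. We set
$$L^p_*=L^p(\R^3;r^{-1}dx),$$
so that $\|f\|_{L^p_*}^p=2\pi\|f\|_{L^p(\Omega)}^p$ whenever $|f|$ is
independent of $\theta$. We write $h(t)=\oo(t^{-b})$ if $t^bh(t)$ is
\emph{bounded on all of $(0,\infty)$ and tends to zero as $t\to\infty$}.

\section{Some Preparatory Lemmas}

\subsection{A Hardy inequality and the initial velocity}

\begin{lem}\label{lemhardy}
Let $(p,q)=(2,2)$ or $(3,\f32)$. If $f\in L^p$ and $\nabla f\in L^q$, then
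$$\|f\|_{L^2_*}^2\leq2\|f\|_{L^p}\|\nabla f\|_{L^q}.$$
\end{lem}

\begin{proof}
For $f\in C_c^\infty(\R^3)$, an integration by parts in $r$ yields
$$\int|f|^2\,drd\theta dz=-\int r\,\pa_r|f|^2\,drd\theta dz
\leq2\int_{\R^3}|f||\nabla f|\,dx.$$
We conclude by H\"older's inequality, density and Fatou's lemma.
\end{proof}

\begin{lem}\label{lemdata}
For the data of Theorem \ref{thm}, the velocity $u_0=\wt u_0+\ut_0e_\theta$
belongs to $L^3\cap L^2_*$.
\end{lem}

\begin{proof}
The usual estimates for the Biot-Savart law in $\R^3$ give
$\|\wt u_0\|_{L^3}+\|\nabla\wt u_0\|_{L^{3/2}}\lesssim\|\ot_0\|_{L^{3/2}}$.
Hence $\wt u_0\in L^2_*$ by Lemma \ref{lemhardy}. The swirl is in $L^2_*$ by
assumption, and
$\|\ut_0\|_{L^3}^3\leq\|r\ut_0\|_{L^\infty}\|\ut_0\|_{L^2_*}^2$.
\end{proof}

\subsection{The heat flow}

\begin{lem}\label{lemheat}
{\rm(i)} Let $X$ be one of $L^1_*$, $L^2_*$, $L^{\f32}$, and let $f\in X$. Then
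\begin{equation}\label{heat1}
\|e^{t\D}f\|_X+t^{\f12}\|\nabla e^{t\D}f\|_X\lesssim\|f\|_X,
\end{equation}
and the left-hand side tends to zero as $t\to\infty$.

{\rm(ii)} If $f\in L^2$, then
\begin{equation}\label{heat2}
\|e^{t\D}f\|_{L^2_*}+t^{\f12}\|\nabla e^{t\D}f\|_{L^2_*}
\lesssim t^{-\f14}\|f\|_{L^2}.
\end{equation}
\end{lem}

\begin{proof}
Part (ii) follows from Lemma \ref{lemhardy} and the bounds
$\|\nabla^ke^{t\D}f\|_{L^2}\lesssim t^{-k/2}\|f\|_{L^2}$, $k=0,1,2$.

For (i), note that the heat kernel satisfies
$G_t+t^{\f12}|\nabla G_t|\lesssim G_{2t}$, so it suffices to consider
$G_t*|f|$. The case $X=L^{\f32}$ follows from Young's inequality and the density
of $L^1\cap L^{\f32}$. For the weighted spaces we claim that
\begin{equation}\label{weight}
(G_t*r^{-1})(x)\lesssim\rho^{-1},
\quad\text{where}\quad\rho=\tfrac12\max\{r,\sqrt t\}.
\end{equation}
Indeed, let $x'=(x_1,x_2)$, and let $g_t$ be the heat kernel of $\R^2$. For
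$|y|<\rho$ we have $g_t(x'-y)\lesssim(t+|x'-y|^2)^{-1}\leq\rho^{-2}$. Since $g_t$
has mass one,
$$(G_t*r^{-1})(x)=\int_{\R^2}\f{g_t(x'-y)}{|y|}\,dy
\leq\f C{\rho^2}\int_{|y|<\rho}\f{dy}{|y|}+\f1\rho\lesssim\f1\rho.$$
Now Jensen's inequality, Fubini's theorem and \eqref{weight} give, for $p=1,2$,
$$\bigl\|G_t*|f|\bigr\|_{L^p_*}^p\leq\int_{\R^3}|f|^p\,(G_t*r^{-1})\,dx
\lesssim\int_{\R^3}\f{|f|^p}{\max\{r,\sqrt t\}}\,dx.$$
The last integral is at most $\|f\|_{L^p_*}^p$, and it tends to zero by dominated
convergence.
\end{proof}

\begin{lem}\label{lemtime}
If $a,b\in(0,1)$ and $h(t)=\oo(t^{-b})$, then
$\int_0^t(t-s)^{-a}h(s)\,ds=\oo(t^{1-a-b})$.
\end{lem}

\begin{proof}
With $H(s)=s^bh(s)$, the integral equals
$t^{1-a-b}\int_0^1(1-\sigma)^{-a}\sigma^{-b}H(t\sigma)\,d\sigma$, and dominated
convergence applies.
\end{proof}

\subsection{Two classical facts about the Navier-Stokes equations}
\label{subfacts}
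We use the integral form of \eqref{NS}, namely
\begin{equation}\label{mild}
u(t)=e^{t\D}u_0-\int_0^te^{(t-s)\D}\PP N(s)\,ds,
\qquad N=\dive(u\otimes u)=u\cdot\nabla u,
\end{equation}
and the scale-invariant quantity
$$K_u(t)=\|u(t)\|_{L^3}+t^{\f12}\|u(t)\|_{L^\infty}
+t^{\f12}\|\nabla u(t)\|_{L^3}.$$

\begin{lem}[Kato \cite{Ka}; see also \cite{FJR,Gi}]\label{lemkato}
For every divergence-free $u_0\in L^3$, equation \eqref{mild} has a maximal
solution $u\in C([0,T^*);L^3)$ with the following properties. For each $T<T^*$,
it is the unique solution in $L^5((0,T)\times\R^3)$, and $K_u$ is bounded on
$(0,T]$. For $t>0$ it is a smooth solution of \eqref{NS}, with
$P=(-\D)^{-1}\dive\dive(u\otimes u)$. Moreover, there is an absolute constant
$\ve_0>0$ such that
\begin{equation}\label{small}
\|u_0\|_{L^3}\leq\ve_0\quad\Longrightarrow\quad
T^*=\infty\quad\text{and}\quad\sup_{t>0}K_u(t)\lesssim\|u_0\|_{L^3}.
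\end{equation}
\end{lem}

\begin{rmk}\label{rmkstrong}
By Lemma \ref{lemdata}, this applies to the data of Theorem \ref{thm}. The
resulting solution, which is axisymmetric by uniqueness, is the strong solution
of that theorem. Working with \eqref{otut}, as in \cite[Section 3.1]{Liu}, leads
to the same solution. Indeed, the local solutions there satisfy
$$\ot\in L^\infty_tL^{\f32}\cap L^4_tL^2,\qquad
\ut\in L^\infty_tL^2(\Omega)\cap L^2_tH^1(\Omega)\subset L^4_tL^4(\Omega),\qquad
r\ut\in L^\infty_{t,x}.$$
Thus $\wt u\in L^\infty_tL^3\cap L^4_tL^6\subset L^5_{t,x}$ and
$\|\ut\|_{L^5}^5\leq2\pi\|r\ut\|_{L^\infty}\|\ut\|_{L^4(\Omega)}^4$, which puts
$u$ in the uniqueness class.
\end{rmk}

\begin{lem}[$\ve$-regularity, \cite{CKN,Lin}]\label{lemckn}
There is an absolute constant $\ve_1>0$ with the following property. If $(u,P)$
is a smooth solution of the Navier-Stokes equations near the closure of
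$Q=(t_0-\rho^2,t_0)\times B_\rho(x_0)$, and
$$\int_Q\bigl(|u|^3+|P|^{\f32}\bigr)\,dxdt\leq\ve_1\rho^2,$$
then $|u(t_0,x_0)|\leq C/\rho$.
\end{lem}

\section{The Proof of the unweighted decay estimate}\label{secunw}

No symmetry is assumed in this section. Of the absence of singular points we use
only the following consequence:
\begin{equation}\label{nosing}
\text{if $T^*<\infty$, then $u$ is bounded near each point of }
\{T^*\}\times\R^3.
\end{equation}

\begin{prop}\label{propunw}
Let $u$ be a solution as in Lemma \ref{lemkato} which satisfies \eqref{nosing}.
Then $T^*=\infty$ and $K_u(t)=\oo(1)$.
\end{prop}

\subsection{An energy estimate}
Let $\ve>0$ be small. Choose a divergence-free $v_0\in C_c^\infty(\R^3)$ with
$\|u_0-v_0\|_{L^3}\leq\ve$. By \eqref{small}, the solution $w$ with data
$u_0-v_0$ is global, and $K_w\leq C\ve$. The difference $v=u-w$ is the mild
solution of
$$\pa_tv-\D v=-\PP\dive F,\qquad v|_{t=0}=v_0,\qquad
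F_{ij}=u_iu_j-w_iw_j=v_iu_j+w_iv_j.$$
We have
$\|u\|_{L^4}^4\leq\|u\|_{L^3}^3\|u\|_{L^\infty}\leq t^{-\f12}K_u^4$, and likewise
for $w$. So $F\in L^2((0,T)\times\R^3)$ for every $T<T^*$. By the $L^2$ theory of
the heat equation, $v\in C([0,T];L^2)\cap L^2(0,T;H^1)$, and for almost every $t$
$$\f12\f d{dt}\|v\|_{L^2}^2+\|\nabla v\|_{L^2}^2
=\f12\int_{\R^3}u\cdot\nabla|v|^2\,dx+\int_{\R^3}w\cdot(v\cdot\nabla v)\,dx.$$
The first integral vanishes, because $u(t)$ is bounded and divergence-free and
$|v(t)|^2\in W^{1,1}$. The second is at most
$\|w\|_{L^3}\|v\|_{L^6}\|\nabla v\|_{L^2}\leq C\ve\|\nabla v\|_{L^2}^2$. If
$C\ve\leq\f12$, it follows that
$$\|v(t)\|_{L^2}^2+\int_0^t\|\nabla v\|_{L^2}^2\,ds\leq\|v_0\|_{L^2}^2,
\qquad 0<t<T^*.$$
Since $\|v\|_{L^3}^4\lesssim\|v\|_{L^2}^2\|\nabla v\|_{L^2}^2$, we have shown that
\begin{equation}\label{split}
u=v+w,\qquad v\in L^4(0,T^*;L^3),\qquad\sup_{t>0}\|w(t)\|_{L^3}\leq C\ve.
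\end{equation}

\subsection{The proof of $T^*=\infty$}
Suppose that $T^*<\infty$. Then \eqref{split} gives $u\in L^4(0,T^*;L^3)$. As
$\|P\|_{L^{3/2}}\lesssim\|u\|_{L^3}^2$, the function $|u|^3+|P|^{\f32}$ is
integrable on $(0,T^*)\times\R^3$. Hence, for $R$ large enough,
Lemma \ref{lemckn} applies with $\rho^2=T^*/2$ at every point $(t_0,x_0)$ with
$T^*/2<t_0<T^*$ and $|x_0|>R$. The compact set $\{|x|\leq R\}$ is taken care of by
\eqref{nosing}. So $u$ is bounded on $(T^*/2,T^*)\times\R^3$.

In particular $u\otimes u\in L^4(T^*/2,T^*;L^3)$. The norm of $e^{t\D}\PP\dive$
on $L^3$ is at most $Ct^{-\f12}$, which belongs to $L^{\f43}(0,T^*)$. Therefore
\eqref{mild}, started at time $T^*/2$, shows that $u(t)$ converges in $L^3$ as
$t\uparrow T^*$. Lemma \ref{lemkato} now extends $u$ beyond $T^*$, a
contradiction.

\subsection{The proof of $K_u(t)=\oo(1)$}
Since $T^*=\infty$, \eqref{split} provides a time $t_1>0$ with
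$\|v(t_1)\|_{L^3}\leq\ve$. Then $\|u(t_1)\|_{L^3}\leq C\ve\leq\ve_0$, and
\eqref{small} applies to $u(t_1+\cdot)$. Thus
$$K_u(t)\leq\sqrt2\,K_{u(t_1+\cdot)}(t-t_1)\leq C\ve
\qquad\text{for }t\geq2t_1.$$
On $(0,2t_1]$ the function $K_u$ is bounded by Lemma \ref{lemkato}. As $\ve$ is
arbitrarily small, Proposition \ref{propunw} is proved. \qed

\section{The Proof of the weighted decay estimate \eqref{decay}}\label{secw}

\begin{prop}\label{propw}
Let $u$ be as in Proposition \ref{propunw}, not necessarily axisymmetric, and
assume that $u_0\in L^3\cap L^2_*$. Then
\begin{gather}
\|u(t)\|_{L^2_*}+t^{\f12}\|\nabla u(t)\|_{L^2_*}=\oo(1),\label{vel}\\
\bigl\|\curl\bigl(u(t)-e^{t\D}u_0\bigr)\bigr\|_{L^1_*\cap L^{\f32}}=\oo(1).
\label{vor}
\end{gather}
\end{prop}

\begin{proof}
$\bullet$ \textbf{The velocity.} By Proposition \ref{propunw},
$$\|N(t)\|_{L^2}\leq\|u\|_{L^6}\|\nabla u\|_{L^3}
\leq\|u\|_{L^3}^{\f12}\|u\|_{L^\infty}^{\f12}\|\nabla u\|_{L^3}
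=\oo(t^{-\f34}).$$
Since $\PP$ is bounded on $L^2$, \eqref{mild} and \eqref{heat2} give, for
$k=0,1$,
$$\|\nabla^ku(t)\|_{L^2_*}\leq\|\nabla^ke^{t\D}u_0\|_{L^2_*}
+C\int_0^t(t-s)^{-\f14-\f k2}\|N(s)\|_{L^2}\,ds.$$
Both terms on the right are $\oo(t^{-\f k2})$, the first by
Lemma \ref{lemheat}(i) and the second by Lemma \ref{lemtime}. This is
\eqref{vel}.

\smallskip
\noindent$\bullet$ \textbf{The vorticity.} By H\"older's inequality, \eqref{vel}
and Proposition \ref{propunw},
$$\|N(t)\|_{L^1_*}+\|N(t)\|_{L^{\f32}}
\leq\|u\|_{L^2_*}\|\nabla u\|_{L^2_*}+\|u\|_{L^3}\|\nabla u\|_{L^3}
=\oo(t^{-\f12}).$$
Take the curl of \eqref{mild}. The projector disappears, because
$\curl\PP=\curl$. Hence \eqref{heat1} and Lemma \ref{lemtime} yield
\[
\bigl\|\curl\bigl(u(t)-e^{t\D}u_0\bigr)\bigr\|_{L^1_*\cap L^{\f32}}
\lesssim\int_0^t(t-s)^{-\f12}\|N(s)\|_{L^1_*\cap L^{\f32}}\,ds=\oo(1).\qedhere
\]
\end{proof}

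\begin{proof}[The proof of Theorem \ref{thm}]
Proposition \ref{propw} applies, by Lemma \ref{lemdata} and
Remark \ref{rmkstrong}. As $|\ut|\leq|u|$, the second limit in \eqref{decay} is
contained in \eqref{vel}.

For the first limit it remains to examine the linear part of $\ot$. The heat flow
commutes with rotations about the axis and with reflections in planes through it.
So $e^{t\D}(\ut_0e_\theta)$ has the form $g(t,r,z)e_\theta$, and its curl,
$-\pa_zg\,e_r+r^{-1}\pa_r(rg)\,e_z$, is orthogonal to $e_\theta$. Since
$\curl\wt u_0=\ot_0e_\theta$, we obtain
$$\ot(t)=e_\theta\cdot e^{t\D}(\ot_0e_\theta)
+e_\theta\cdot\curl\bigl(u(t)-e^{t\D}u_0\bigr).$$
By assumption $\ot_0e_\theta\in L^1_*\cap L^{\f32}$. The first term tends to zero
in this space by Lemma \ref{lemheat}(i), and so does the second by \eqref{vor}.
\end{proof}

\begin{proof}[The proof of Corollary \ref{cor}]
For $(m,n)=(3,6)$ and $(6,\infty)$, formula \eqref{mild} started at time $t/2$
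gives
$$\|\nabla u(t)\|_{L^n}\lesssim t^{-\f14}\|\nabla u(t/2)\|_{L^m}
+\int_{t/2}^t(t-s)^{-\f34}\|u(s)\|_{L^\infty}\|\nabla u(s)\|_{L^m}\,ds.$$
From $K_u(t)=\oo(1)$ we get first $\|\nabla u(t)\|_{L^6}=\oo(t^{-\f34})$ and then
$\|\nabla u(t)\|_{L^\infty}=\oo(t^{-1})$. Thus
$t\|\ot(t)\|_{L^\infty}+t^{\f12}\|\ut(t)\|_{L^\infty}\to0$, and the corollary
follows by interpolation with \eqref{decay}.
\end{proof}

\end{document}
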